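\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A direct proof of the Kakeya-Nikodym bounds]{A Direct Proof of the Refined Kakeya-Nikodym Bounds for Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blair and Sogge \cite{BS17} that bounds the $L^q$ norm of a quasimode by its mass in geodesic tubes. No bilinear restriction theorem, decoupling, or induction on scales is used. We decompose the density $|\psi_h|^2$ in frequency and estimate every piece by means of one lemma on four wave packets. The argument also removes the logarithm from the $L^4$ bound on surfaces and, in higher dimensions, gives the optimal power of the Kakeya-Nikodym norm for $q$ near the critical exponent.
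\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a closed, connected, smooth Riemannian manifold with $d=\dim M\ge2$, and write $\Delta_g$ for its nonpositive Laplacian. Following \cite{BS17}, a family of quasimodes $\psi_h$, $0<h\le1$, is called admissible if
\begin{equation}\label{admiss}
\|\psi_h\|_{L^2(M)}=1,\qquad \|(h^2\Delta_g+1)^k\psi_h\|_{L^2(M)}=O(h^k)
\end{equation}
for $1\le k\le\lceil\frac d{d+1}+\frac{d-1}2\rceil$. This range always contains $k=1,2$, and we use no other values. Normalized eigenfunctions of frequency $h^{-1}$ are the basic example.

Set $q_c=\frac{2(d+1)}{d-1}$ and $\delta(q)=\frac{d-1}2(\frac12-\frac1q)$. Sogge's theorem \cite{Sogge88} (see also \cite{KTZ}) gives, under \eqref{admiss} with $k=1$,
\begin{equation}\label{sogge}
\|\psi_h\|_{L^q(M)}\lesssim h^{-\delta(q)},\qquad 2\le q\le q_c .
\end{equation}
For $2<q<q_c$ this can be saturated only through concentration near a geodesic. Such concentration is measured by the Kakeya-Nikodym norm
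\[
|||\psi_h|||_{KN}^2=\sup_{\gamma}\int_{\mathcal T_{h^{1/2}}(\gamma)}|\psi_h|^2\,dV_g,
\]
where $\gamma$ runs over geodesic segments of length one and $\mathcal T_r(\gamma)$ is the $r$-neighborhood of $\gamma$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Blair and Sogge {\cite[Theorem 1.1]{BS17}}]\label{thm:BS}
Suppose that $\psi_h$ is admissible and $\frac{2(d+2)}d<q<q_c$. Then
\begin{equation}\label{BSbound}
\|\psi_h\|_{L^q(M)}\lesssim h^{-\delta(q)}\,|||\psi_h|||_{KN}^{\frac{q_c}q-1}.
\end{equation}
If $d=2$, then also $\|\psi_h\|_{L^4(M)}\lesssim h^{-1/8}|\log h|^{1/2}\,|||\psi_h|||_{KN}^{1/2}$ as $h\to0$.
\end{theorem}

The proof leads directly to a stronger inequality, from which Theorem \ref{thm:BS} follows by H\"older's inequality.

\begin{theorem}\label{thm:main}
Suppose that \eqref{admiss} holds for $k=1,2$. If $\frac{2d^2}{(d-1)^2+1}<q<q_c$, or if $d=2$ and $q=4$, then
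\begin{equation}\label{mainbound}
\|\psi_h\|_{L^q(M)}\lesssim h^{-\delta(q)}\,|||\psi_h|||_{KN}^{(d-1)(\frac{q_c}q-1)}.
\end{equation}
\end{theorem}

The case $d=2$, $q=4$ is the lossless estimate hoped for in \cite{BS15b}. When $d\ge3$, the zonal harmonics on $\mathbb S^d$ satisfy $|||\psi_h|||_{KN}\approx h^{1/4}$ and $\|\psi_h\|_{L^q}\gtrsim h^{\frac dq-\frac{d-1}2}$, so the power of the Kakeya-Nikodym norm in \eqref{mainbound} cannot be increased.

Inequalities of this kind originate with Bourgain \cite{Bourgain} and Sogge \cite{Sogge11}, and were developed in \cite{BS15a,BS15b,BS17}. For applications, see \cite{BS18,Blair26}. The proof of Theorem \ref{thm:BS} in \cite{BS17} uses a Whitney decomposition of phase space in the manner of \cite{TVV}, an Egorov theorem for a critical symbol class, almost orthogonality in $L^{q/2}$, and parabolic rescaling. For $d\ge3$ these steps lead to Lee's variable coefficient version \cite{Lee} of the bilinear theorems of Wolff \cite{Wolff} and Tao \cite{Tao03}, followed by an epsilon removal lemma from \cite{BS15a}. The bilinear theorems are themselves proved by induction on scales, as is their recent extension in \cite{ST}. Gao, Wu, and Xi \cite{GWX} have since obtained \eqref{BSbound} for eigenfunctions in a larger range of $q$, with a loss of $h^{-\epsilon}$, from refined decoupling and incidence estimates.

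Apart from \eqref{sogge}, the proof below takes for granted only textbook facts, chiefly the semiclassical calculus \cite{Zworski}. We apply an ordinary Littlewood-Paley decomposition to the density $|\psi_h|^2$. Its low frequencies are bounded in $L^2$ by the Kakeya-Nikodym norm, and when $d=2$ nothing more is needed. Its high frequencies are tested against a weight and treated by a $TT^*$ argument. What makes this possible is that, along the tubes which cross one fixed tube, products of two wave packets are almost orthogonal away from the crossing (Lemma \ref{lem:brush}). One application of the Cauchy-Schwarz inequality then does the work of the induction on scales.

Several ingredients are borrowed. The passage to an evolution equation is that of Koch, Tataru, and Zworski \cite{KTZ}, also used in \cite{BS17}. Lemma \ref{lem:packets} is standard, and we follow the method of Koch and Tataru \cite{KT}. The low frequency estimate is a form of the $L^4$ argument of Fefferman \cite{Fefferman} and C\'ordoba \cite{Cordoba}, and a one dimensional relative of Lemma \ref{lem:four} appears in the work of Jao, Killip, and Visan \cite{JKV}. Splitting $TT^*$ dyadically goes back to Tomas \cite{Tomas}. The geometry in Lemma \ref{lem:brush} is the transversality that underlies \cite{Wolff,Tao03}, and our use of Cauchy-Schwarz was suggested by the weights in Tao's wave tables \cite{Tao01}. To our knowledge, the $L^2$ estimate of Theorem \ref{thm:sep}, and its use in place of a bilinear restriction theorem, are new.

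\begin{remark}
We use the mass in physical tubes throughout. We do not reprove the microlocal Kakeya-Nikodym bounds that serve as an intermediate step in \cite{BS17} and \cite{GWX}.
\end{remark}

\subsection*{Outline of the paper}
In \S\ref{sec:semi} we pass to a Schr\"odinger type equation and introduce its wave packets. In \S\ref{sec:outline} we state two $L^2$ estimates and deduce Theorem \ref{thm:main} from them. They are proved in \S\ref{sec:ao} and \S\ref{sec:sep}.

\section{Semiclassical analysis}\label{sec:semi}

\subsection{Preliminary reductions}
Put $n=d-1$ and $\kappa=|||\psi_h|||_{KN}$. As $O(h^{-n/2})$ tubes cover $M$,
\begin{equation}\label{kappalow}
h^{n/4}\lesssim\kappa\le1 .
\end{equation}
By this and \eqref{sogge}, we may assume that $h$ is small. Define $q(s)$ by $1-\frac2{q(s)}=\frac2{n+2+s}$, so that $n(\frac{q_c}{q(s)}-1)=s(1-\frac2{q(s)})$. Theorem \ref{thm:main} states that
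\begin{equation}\label{param}
\|\psi_h\|_{L^{q(s)}}\lesssim\big(h^{-n/4}\kappa^s\big)^{1-2/q(s)}
\end{equation}
for $0<s<1/n$, and for $s=1$ when $n=1$. The bound \eqref{BSbound} is the same inequality with $\kappa^{s/n}$ in place of $\kappa^s$, for $0<s<1$. It therefore follows from \eqref{param} by H\"older's inequality between $L^2$ and $L^{q(s/n)}$. So it suffices to prove Theorem \ref{thm:main}. Note that the right side of \eqref{param} is $\gtrsim1$, by \eqref{kappalow}.

\begin{notation}
We write $\la x\ra=(1+|x|^2)^{1/2}$ and $D=-i\partial$. Fix a real $\beta\in C_0^\infty(\RR^n)$ that equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$, and let $P_N=\beta(D_x/N)$. A \emph{model operator} on $\RR_t\times\RR^n_x$ is one of the form
\[
\cL=D_t+a^w(t,x,D_x),\qquad a(t,x,\xi)=\tfrac12|\xi|^2+h^{-1}b(t,h^{1/2}x,h^{1/2}\xi),
\]
where $0<h\le1$, the superscript denotes Weyl quantization, and $b$ is real with
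\begin{equation}\label{bclass}
b=0\ \text{ for }|\xi|\ge1,\qquad|\partial^\alpha b|\le C_\alpha\ \text{ for all }\alpha,\qquad|\partial^\alpha b|\le\veps\ \text{ for }|\alpha|\le2 .
\end{equation}
Here $\veps>0$ is a small constant depending only on $n$. Constants in terms written $O(\veps\,\cdot)$ depend only on $n$. Other constants may depend on $M$, on the exponents, on the constants in \eqref{admiss}, and on the $C_\alpha$. The letter $L$ denotes an exponent that may be taken as large as we wish.
\end{notation}

Replace $g$ by $K^2g$ and $h$ by $Kh$, with $K$ a large constant, and renormalize $\psi_h$. This preserves \eqref{admiss} and does not increase $\kappa$. Given a point of $S^*M$, take translated normal coordinates $(t,x)$ in which it is the covector $dt$ at $(\frac12,0)$, and let $(\omega,\xi)$ be the dual variables. For $|(t,x)|\le10$, $|\xi|\le\frac12$, and $\omega\ge\frac12$, the principal symbol of $Q=h^2\Delta_g+1$ is a nonvanishing multiple of $\omega+p(t,x,\xi)$. Here $p$ is real and tends to $-(1-|\xi|^2)^{1/2}$ in $C^\infty$ as $K\to\infty$, uniformly in the chosen point. Let
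\[
b(t,x,\xi)=\tilde\beta(t,x)\,\beta(\xi/r)\,\big(p(t,x,\xi)+1-\tfrac12|\xi|^2\big),
\]
where $\tilde\beta$ is a cutoff to $|(t,x)|\le10$ that equals $1$ for $|(t,x)|\le5$. The limit of the last factor vanishes to fourth order at $\xi=0$. Hence $\|b\|_{C^2}\lesssim r^2$ for $K$ large. We fix $r\le\frac18$ and then $K$ so that $\|b\|_{C^2}\le\min(\veps,r/4)$.

Take a finite pseudodifferential partition of unity $I=A_0+\sum_jA_j$ in which the microsupport of $A_0$ misses $S^*M$, and each of the other operators is compactly microlocalized in one of these charts. We arrange that the kernel of the latter is supported, in both variables, in $\{\frac14\le t\le\frac34,\ |x|\le1\}$, and that its microsupport lies in $\{|\xi|\le r/4,\ |\omega-1|\le\frac14\}$. Ellipticity and Sobolev embedding give
\[
\|A_0\psi_h\|_{L^q}\lesssim h^{-d(\frac12-\frac1q)}\|A_0\psi_h\|_{H_h^2}\lesssim h^{1-\frac d{d+1}}\le1,\qquad 2\le q\le q_c,
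\]
which is acceptable. Fix one of the remaining operators $A$, and set
\[
v=\beta(hD_x/r)A\psi_h,\qquad u(t,x)=h^{n/4}e^{-it/h}v(t,h^{1/2}x).
\]
Then $v-A\psi_h=O(h^\infty)$ in $\cS(\RR^d)$ and $\|u\|_{L^q}=h^{\delta(q)}\|v\|_{L^q}$. Thus it remains to prove that
\begin{equation}\label{goal}
\|u\|_{L^q(\RR^{1+n})}\lesssim\kappa^{n(\frac{q_c}q-1)}
\end{equation}
for $q$ as in Theorem \ref{thm:main}.

The function $u$ is Schwartz, it is supported in $\frac14\le t\le\frac34$, and its Fourier transform in $x$ is supported in $|\xi|\le\frac14h^{-1/2}$. Moreover, for the model operator defined by $b$,
\begin{equation}\label{ubounds}
\|u\|_{L^{q_c}}+\sum_{k=0}^2\|\cL^ku\|_{L^2}\lesssim1 .
\end{equation}
The first term is bounded by \eqref{sogge}. For the others, note that $h\cL$ corresponds in the original variables to $\mathcal P=hD_t-1+\frac12|hD_x|^2+b^w(t,x,hD_x)$, whose symbol is $\omega+p$ near the microsupport of $A$. Dividing symbols gives $\mathcal PA=A'Q+hA''+O(h^\infty)$, where the microsupports of $A'$ and $A''$ lie in that of $A$. The same applies to $\mathcal PA'$ and $\mathcal PA''$. Hence $\|\mathcal P^kA\psi_h\|_{L^2}\lesssim h^k$ for $k\le2$, by \eqref{admiss}.

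\subsection{Wave packets}
Let $\cL$ be any model operator, and restrict all times to $[-5,5]$. For $z\in\RR^{2n}$, let $z(t)=(x_z(t),\xi_z(t))$ solve $\dot x=a_\xi$, $\dot\xi=-a_x$ with $z(0)=z$. The map $z\mapsto z(t)$ preserves Lebesgue measure, so at a fixed time we may always use $z(t)$ as a variable of integration.

The Hessian of $a$ in $(x,\xi)$ differs from that of $\frac12|\xi|^2$ by $O(\veps)$. By Gronwall's inequality, $|z(s)-w(s)|\approx|z(t)-w(t)|$ for all $s,t$, and
\begin{equation}\label{straight}
\left.\begin{aligned}&\xi_z(s)-\xi_w(s)\\&\dot x_z(s)-\dot x_w(s)\end{aligned}\right\}
=\xi_z(t)-\xi_w(t)+O\big(\veps|z(t)-w(t)|\big).
\end{equation}
We also need the bounds
\begin{equation}\label{smoothflow}
\big|\partial_t^k\big(z(t)-w(t)\big)\big|\lesssim_k|z-w|,\qquad
\big|\partial_t^k\big[(\partial^\alpha_{x,\xi}a)(t,Y(t)+\varrho)\big]\big|\lesssim_{k,\alpha}\la\varrho\ra^k,
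\end{equation}
where $|\alpha|\ge2$, $\varrho\in\RR^{2n}$, and $Y(t)$ is any fixed convex combination of trajectories. To see these, observe that $(X,\Xi)=h^{1/2}z(t)$ solves $\dot X=\Xi+b_\xi$, $\dot\Xi=-b_x$. Since $b$ vanishes for $|\Xi|\ge1$, the quantities $\dot X-\Xi$, $\dot\Xi$, and all higher time derivatives of $(X,\Xi)$ are bounded Lipschitz functions of $(X,\Xi)$. This gives the first bound. The second follows from the chain rule, because the frequency component of $h^{1/2}Y(t)$ is $O(\la\varrho\ra)$ when $(t,h^{1/2}(Y(t)+\varrho))\in\supp b$.

Let $U(t)$ be the unitary propagator of $\cL$, with $U(0)=I$. Define
\[
\phi_z(t)=U(t)\phi_z(0),\qquad\phi_z(0,x)=c_ne^{i\xi_z(0)\cdot(x-x_z(0))-|x-x_z(0)|^2/2},
\]
where $c_n$ is chosen so that $\Phi f(z)=\la f,\phi_z(0)\ra$ is an isometry from $L^2(\RR^n)$ into $L^2(\RR^{2n})$. Then $f=\int\la f,\phi_z(t)\ra\phi_z(t)\,dz$ for every $t$.

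\begin{lemma}\label{lem:packets}
Let $S_z(0)=0$ and $\dot S_z=\xi_z\cdot\dot x_z-a(t,z(t))$. Then
\begin{equation}\label{packet}
\phi_z(t,x)=e^{iS_z(t)+i\xi_z(t)\cdot(x-x_z(t))}g_z(t,x-x_z(t)),
\end{equation}
where for each $k$ the functions $\partial_t^kg_z(t,\cdot)$ are bounded in $\cS(\RR^n)$, uniformly in $t$, $z$, and $h$.
\end{lemma}

\begin{proof}
Substitution gives $D_tg_z+R^w(t,y,D_y)g_z=0$, with $g_z(0)$ a fixed Gaussian and
\[
R(t,\varrho)=a(t,z(t)+\varrho)-a(t,z(t))-\varrho\cdot\nabla a(t,z(t)).
\]
The $\varrho$-derivatives of $R$ of order at least two are bounded, and $\nabla R(t,0)=0$. Commuting $y_j$ or $D_j$ with $R^w$ differentiates the symbol. So if $T$ is a monomial of degree $m$ in $(y,D_y)$, the Calder\'on-Vaillancourt theorem gives $\|[T,R^w]g\|_{L^2}\lesssim\sum_{\deg T'\le m}\|T'g\|_{L^2}$. As $R$ is real, the energy inequality and Gronwall's inequality bound every $\|Tg_z(t)\|_{L^2}$. This is the case $k=0$. By \eqref{smoothflow}, $|\partial_t^k\partial_\varrho^\alpha R|\lesssim\la\varrho\ra^{k+2}$, so the operators $(\partial_t^kR)^w$ are uniformly continuous on $\cS$. The other cases follow by differentiating the equation.
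\end{proof}

We will twice use the following form of Schur's test for a family of vectors in a Hilbert space:
\begin{equation}\label{bessel}
\int|\la f,e_\alpha\ra|^2\,d\alpha\le\|f\|^2\,\sup_\alpha\int|\la e_\alpha,e_{\alpha'}\ra|\,d\alpha' .
\end{equation}

Returning to $u$, define
\[
c(t,z)=\la u(t),\phi_z(t)\ra,\qquad c^*(z)=\sup_t\big(|c(t,z)|+|\partial_tc(t,z)|\big).
\]
Since $D_t^kc=\la\cL^ku(t),\phi_z(t)\ra$, Sobolev embedding in $t$ and \eqref{ubounds} give $\|c^*\|_{L^2}\lesssim1$. The mass in tubes enters the proof through the next lemma.

\begin{lemma}\label{lem:tubes}
We have
\[
\iiint c^*(z)^2\,|c(t,w)|^2\,\la x_z(t)-x_w(t)\ra^{-d}\,dw\,dt\,dz\lesssim\kappa^2 .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of $z$ such that $h^{1/2}z(t)\in\{|x|\le2,\ |\xi|\le r/2\}$ for some $t\in[0,1]$. Up to errors that are $O(h^\infty)$ in $\cS$, the functions $u$ and $\cL u$ vanish for $h^{1/2}|x|\ge\frac32$, and their Fourier transforms in $x$ vanish for $h^{1/2}|\xi|\ge r/3$. So $c^*(z)=O(h^L\la z\ra^{-L})$ for $z\notin Z$, by \eqref{packet}. In view of \eqref{kappalow}, we may discard these $z$.

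Fix $z\in Z$. For fixed $t$ and $y$, the functions $\la y-x_w(t)\ra^{-d/2}\la y-x\ra^{d/2}\phi_w(t,x)$ again have the form \eqref{packet}, with profiles bounded in $\cS$. Their inner products are therefore $O(\la w(t)-w'(t)\ra^{-L})$. Applying \eqref{bessel} with $y=x_z(t)$, we obtain
\begin{equation}\label{weighted}
\iint\frac{|c(t,w)|^2\,dw\,dt}{\la x_z(t)-x_w(t)\ra^d}\lesssim\iint\frac{|u(t,x)|^2\,dx\,dt}{\la x_z(t)-x\ra^d}.
\end{equation}
As $|\nabla b|\le r/4$, the curve $h^{1/2}z(t)$ stays for $0\le t\le1$ in the region where both cutoffs in $b$ equal $1$. Hence $\gamma=\{(t,h^{1/2}x_z(t)):0\le t\le1\}$ is a geodesic segment. The kernel of the map $\psi_h\mapsto v$ is $O(h^{-d}\la h^{-1}\dist\ra^{-L})$, so the right side of \eqref{weighted} is at most a constant times
\[
\int_M|\psi_h|^2\,\la h^{-1/2}\dist(\cdot,\gamma)\ra^{-d}\,dV_g .
\]
The $2^jh^{1/2}$-neighborhood of $\gamma$ carries mass $O(2^{jn}\kappa^2)$. Indeed, if $2^jh^{1/2}$ is small, it is covered by $O(2^{jn})$ tubes about geodesics normal to a hypersurface orthogonal to $\gamma$. Otherwise \eqref{kappalow} applies. Since $d>n$, summing over $j\ge0$ bounds the last integral by $C\kappa^2$. Now multiply by $c^*(z)^2$ and integrate over $Z$.
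\end{proof}

\section{Frequency decomposition of the density and the outline of the proof}\label{sec:outline}

The proof of \eqref{goal} rests on two estimates. The first controls the low frequencies of $|u|^2$.

\begin{theorem}\label{thm:low}
For every $N\ge1$, $\ \big\|P_N(|u|^2)\big\|_{L^2(\RR^{1+n})}^2\lesssim N^{n-1}\kappa^2$.
\end{theorem}

If $n=1$, we let $N\to\infty$ and obtain $\|u\|_{L^4}\lesssim\kappa^{1/2}$. Interpolation with the $L^6$ bound in \eqref{ubounds} then gives \eqref{goal} for $4\le q<6$. This settles the case $d=2$.

For the second estimate, say that $F(t,x)$ \emph{has frequency} $\zeta\in\RR^n$ if its Fourier transform in $x$ is supported in the ball $B_\zeta=\{\xi:|\xi-\zeta|\le\veps|\zeta|\}$. Regarding $F(t)$ as a multiplication operator, put
\[
T_F=\int U(t)^*F(t)U(t)\,dt .
\]

\begin{theorem}\label{thm:sep}
Let $U(t)$ be the propagator of a model operator, and let $I,J\subset[0,4]$ be unit intervals with $\dist(I,J)\ge1$. Suppose that $F\in L^2(I\times\RR^n)$ and $G\in L^2(J\times\RR^n)$ both have frequency $\zeta$, where $|\zeta|\ge1$. Then for $0<\theta<1$,
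\[
\|T_G^*T_F\|_{L^2\to L^2}\lesssim_\theta|\zeta|^{-\theta}\|F\|_{L^2}\|G\|_{L^2}.
\]
\end{theorem}

In the rest of this section we assume both theorems, take $n\ge2$, and fix $0<\theta<1$.

\begin{lemma}\label{lem:high}
Suppose that $F\in L^2([0,1]\times\RR^n)$ has frequency $\zeta$ and that $|\zeta|^{-2}\le\tau\le1$. Then
\begin{equation}\label{high}
\Big|\iint F|u|^2\Big|^2\lesssim\tau\iint|F|^2|u|^2+\tau^{1-\frac n2}\big(\tau^{1/2}|\zeta|\big)^{-\theta}\|F\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\tau$ is a power of $2$. We may also assume that $|\zeta|\le h^{-1/2}$, since otherwise the left side vanishes. Duhamel's formula gives $u(t)=U(t)\int_0^tf(s)\,ds$, where $f=iU^*\cL u$ satisfies $\int\|f(s)\|_{L^2}\,ds\lesssim1$. For an interval $I$, let
\[
Y_I=\int_IU(t)^*F(t)u(t)\,dt=\int_0^1T_{F\mathbf 1_{I\cap[s,1]}}f(s)\,ds .
\]
Then $\iint F|u|^2=\int_0^1\la Y_{[s,1]},f(s)\ra\,ds$. Cutting $F$ off in time preserves the hypothesis, so it is enough to bound $\|Y_{[0,1]}\|^2$ by the right side of \eqref{high}.

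We have $\|Y_{[0,1]}\|^2=\sum\la Y_I,Y_J\ra$, summed over pairs of dyadic intervals of two kinds. In a pair of the first kind, $I$ and $J$ have length $\tau$ and are equal or adjacent. These pairs give the first term in \eqref{high}, because $\|Y_I\|^2\le\tau\int_I\int|Fu|^2$.

In a pair of the second kind, $I$ and $J$ have a common length $\tau'\ge\tau$ and are not adjacent, but their parents are. Let $t_0$ be the left endpoint of the union of the parents. The substitution $(t,x)\to(t_0+\tau't,\sqrt{\tau'}x)$ turns $\tau'\cL$ into the model operator with parameter $h/\tau'\le1$ and symbol $b(t_0+\tau't,\tau'x,\xi)$, which satisfies \eqref{bclass} with the same constants. It turns $\zeta$ into $\sqrt{\tau'}\zeta$. Theorem \ref{thm:sep} therefore gives
\[
|\la Y_I,Y_J\ra|\lesssim(\tau')^{1-\frac n2}\big(\sqrt{\tau'}|\zeta|\big)^{-\theta}\|F\|_{L^2(I\times\RR^n)}\|F\|_{L^2(J\times\RR^n)} .
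\]
Here a factor $(\tau')^2$ comes from the two time integrals and a factor $(\tau')^{-1-n/2}$ from the two norms. Each $I$ is paired with at most three intervals $J$. As $n\ge2$, the sum over $\tau'\ge\tau$ is a decreasing geometric series, and we obtain the second term in \eqref{high}.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $n\ge2$]
Assume $u\ne0$. Fix $V>0$ and let
\[
X=\sup\Big\{\iint\varphi|u|^2:\ 0\le\varphi\le1,\ \iint\varphi\le V\Big\},
\]
where the weights $\varphi$ live on $[0,1]\times\RR^n$. Thus $0<X\lesssim1$.

Write $\beta(\xi/2)-\beta(\xi)=\sum_e\beta_e(\xi)$, where $e$ runs over finitely many vectors with $1\le|e|\le4$ and $\beta_e\in C_0^\infty(B_e)$. Given $N\ge1$ and a weight $\varphi$, we have
\[
\varphi=P_N\varphi+\sum_{j\ge0}\sum_eF_{j,e},\qquad F_{j,e}=\beta_e\big(D_x/(2^jN)\big)\varphi .
\]
The function $F_{j,e}$ has frequency $2^jNe$, and it satisfies $|F_{j,e}|\lesssim1$ and $\|F_{j,e}\|_{L^2}^2\lesssim V$. A fixed multiple of $|F_{j,e}|^2$ is thus one of the competing weights, so $\iint|F_{j,e}|^2|u|^2\lesssim X$.

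Let $N^{-2}\le\tau\le1$. We estimate the contribution of $P_N\varphi$ by Theorem \ref{thm:low}, and that of $F_{j,e}$ by Lemma \ref{lem:high} with $2^{-j\theta/n}\tau$ in place of $\tau$. The two terms in \eqref{high} then decay at least like $2^{-j\theta/n}$ and $2^{-j\theta/2}$. Summing in $j$ and taking the supremum over $\varphi$, we get
\[
X^2\lesssim N^{n-1}\kappa^2V+\tau X+\tau^{1-\frac n2}(\tau^{1/2}N)^{-\theta}V .
\]
Take $\tau=c_0X$, with $c_0$ so small that $\tau\le1$ and the middle term is absorbed. Setting $N=\Lambda\tau^{-1/2}$, we find that
\[
X^{\frac{n+2}2}\lesssim V\big(\Lambda^{n-1}\kappa^2X^{-1/2}+\Lambda^{-\theta}\big)\qquad\text{for all }\Lambda\ge1 .
\]
Now choose $\Lambda=(X^{1/2}\kappa^{-2})^{1/n}$. If $\Lambda\ge1$, we conclude that $X^{(n+2)/2}\lesssim V\Lambda^{-\theta}$. This also holds if $\Lambda<1$, because H\"older's inequality and the $L^{q_c}$ bound in \eqref{ubounds} give $X^{(n+2)/2}\lesssim V$. In either case, with $s=\theta/n$,
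\[
X\lesssim(\kappa^{2s}V)^{\frac2{n+2+s}}=(\kappa^{2s}V)^{1-2/q(s)} .
\]
Taking for $\varphi$ the indicator function of a superlevel set of $|u|$, we obtain
\[
\|u\|_{L^{q,\infty}}\lesssim\kappa^{s(1-2/q)}=\kappa^{n(\frac{q_c}q-1)},\qquad q=q(s),\quad0<s<1/n .
\]
The range of $q$ is open and the exponent of $\kappa$ is affine in $1/q$. Interpolating between two of these weak type bounds gives \eqref{goal}.
\end{proof}

\section{Almost orthogonality}\label{sec:ao}

Fix a model operator, a number $N\ge1$, and points $z_1,\dots,z_4\in\RR^{2n}$. Write $\phi_j$, $S_j$, $x_j$, $\xi_j$ for $\phi_{z_j}(t)$, $S_{z_j}(t)$, $x_{z_j}(t)$, $\xi_{z_j}(t)$. Both theorems of \S\ref{sec:outline} come from a bound on time averages of
\[
\Gamma_N(t)=\big\la P_N(\phi_1\overline{\phi_2}),P_N(\phi_3\overline{\phi_4})\big\ra_{L^2(\RR^n)} .
\]
It says that these are small unless the four packets collide while conserving momentum and energy. Put
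\begin{gather*}
\eta=\xi_2-\xi_1,\qquad\eta'=\xi_3-\xi_1,\qquad\sigma=\xi_1-\xi_2-\xi_3+\xi_4,\\
W=1+|\sigma|+\max_{i,j}|x_i-x_j|,\qquad\ell=|\xi_1-\xi_2|+|\xi_3-\xi_4| .
\end{gather*}
The constant $\mu=1+\max_{i,j}|z_i-z_j|$ is comparable to $W+|\eta|+|\eta'|$ at every time. Let $\bar z=(\bar x,\bar\xi)$ be the mean of the four trajectories, and set
\[
\Theta_j=S_j+\xi_j\cdot(\bar x-x_j),\qquad\Theta=\Theta_1-\Theta_2-\Theta_3+\Theta_4,\qquad\nu=\dot\Theta/\mu .
\]
The failure of energy conservation is measured by
\[
\Omega=a(t,x_1,\xi_1)-a(t,x_1,\xi_1+\eta)-a(t,x_1,\xi_1+\eta')+a(t,x_1,\xi_1+\eta+\eta').
\]
Since $a_{\xi\xi}=I+O(\veps)$,
\begin{equation}\label{Omega}
\nabla_\eta\Omega=\eta'+O(\veps|\eta'|),\qquad\Omega=\eta\cdot\eta'+O(\veps|\eta||\eta'|).
\end{equation}

\begin{lemma}\label{lem:four}
For $k\ge1$ and $m\in C_0^\infty((-5,5))$,
\begin{equation}\label{four}
\Big|\int m\,\Gamma_N\,dt\Big|\lesssim_{k,L}\int W^{-L}\la\ell/N\ra^{-L}\la\nu\ra^{-k-1}\sum_{j=0}^k|m^{(j)}|\,dt .
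\end{equation}
Moreover,
\begin{equation}\label{resonance}
|\Omega|\lesssim\mu\,(|\nu|+W).
\end{equation}
\end{lemma}

\begin{proof}
We begin with the phase, suppressing $t$ in the arguments of $a$. Hamilton's equations give
\begin{equation}\label{thetadot}
\dot\Theta_j=-a(x_j,\xi_j)+a_x(x_j,\xi_j)\cdot(x_j-\bar x)+\xi_j\cdot\dot{\bar x}.
\end{equation}
Hence $\dot\Theta_j=E(\xi_j)+O(W^2)$, where $E(\xi)=\xi\cdot\dot{\bar x}-a(\bar x,\xi)$. Within distance $O(\mu)$ of $\bar\xi$ we have $\nabla E=O(\mu)$. So we may replace $\xi_4$ by $\xi_4-\sigma=\xi_1+\eta+\eta'$ at a cost of $O(\mu W)$, after which the linear terms cancel in $\dot\Theta$. Replacing $\bar x$ by $x_1$ in the remaining alternating sum costs $O(W|\eta|)$. Thus $\dot\Theta=-\Omega+O(\mu W)$, which proves \eqref{resonance}.

Adding $a(\bar z)-\bar\xi\cdot\dot{\bar x}$ to each $\dot\Theta_j$ does not change $\dot\Theta$, and it turns \eqref{thetadot} into
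\[
\big[a(\bar z)-a(z_j(t))-\nabla a(z_j(t))\cdot(\bar z-z_j(t))\big]+(\dot{\bar x}-\dot x_j)\cdot(\xi_j-\bar\xi).
\]
By Taylor's formula and \eqref{smoothflow}, this expression and each of its time derivatives is $O(\mu^2)$. Writing $\partial=\mu^{-1}\partial_t$, we therefore have
\begin{equation}\label{nu}
|\nu|\lesssim\mu,\qquad|\partial^l\nu|\lesssim_l1\quad(l\ge1).
\end{equation}

Next let $G_j(y)=g_{z_j}(t,y+\bar x-x_j)$. By \eqref{packet}, $\Gamma_N=e^{i\Theta}B$, where
\[
B(t)=\int e^{i\sigma\cdot y}\,H\,\overline{G_3}\,G_4\,dy,\qquad H=\beta^2\Big(\frac{D_y-\eta}N\Big)\big(G_1\overline{G_2}\big).
\]
When centered at $x_1-\bar x$, the function $H$ has Schwartz seminorms of size $O(\la x_1-x_2\ra^{-L}\la\eta/N\ra^{-L})$. Each $G_j$ is a Schwartz function centered at $x_j-\bar x$. Integration by parts in $y$ gives decay in $\sigma$, and by Lemma \ref{lem:packets} and \eqref{smoothflow} each time derivative costs $O(\mu)$. As $\ell\le2|\eta|+W$, it follows that
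\[
|\partial^lB|\lesssim_{l,L}W^{-L}\la\ell/N\ra^{-L}\qquad(l\ge0).
\]

Now integrate by parts $k$ times in $t$, using $e^{i\Theta}=(1+i\nu)^{-1}(1+\partial)e^{i\Theta}$. By \eqref{nu}, the result is
\[
\int m\,\Gamma_N\,dt=\sum_{j=0}^k\mu^{-j}\int m^{(j)}B_j\,e^{i\Theta}\,dt,\qquad|\partial^lB_j|\lesssim\la\nu\ra^{-k}W^{-L}\la\ell/N\ra^{-L}.
\]
For $j\ge1$, the missing factor in \eqref{four} is supplied by $\mu^{-1}\lesssim\la\nu\ra^{-1}$. For $j=0$ we integrate by parts once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Write $c_j=c(t,z_j)$ and $c_j^*=c^*(z_j)$. We expand $u(t)$ in wave packets and apply \eqref{four} with $k=1$ and $m=c_1\overline{c_2}\,\overline{c_3}c_4$. This gives
\[
\big\|P_N(|u|^2)\big\|_{L^2}^2\lesssim\int W^{-L}\la\ell/N\ra^{-L}\la\nu\ra^{-2}\sum_{j=1}^4c_j^*\prod_{i\ne j}|c_i|\ dz_1\cdots dz_4\,dt .
\]
Exchanging $z_2$ and $z_3$ preserves $W$, $\nu$, and the sum, and it exchanges $\ell$ with $\ell'=|\xi_1-\xi_3|+|\xi_2-\xi_4|$. At the cost of a factor $2$, we may therefore integrate only over $\ell\le\ell'$. The sum is at most a constant times $\Sigma_{13}+\Sigma_{24}$, where $\Sigma_{ij}=(c_i^*|c_j|)^2+(c_j^*|c_i|)^2$. The permutation $(1\,2)(3\,4)$ preserves $W$, $|\nu|$, $\ell$, and $\ell'$, so $\Sigma_{13}$ and $\Sigma_{24}$ contribute equally. By Lemma \ref{lem:tubes}, it now suffices to show that for fixed $t$, $z_1$, and $z_3$,
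\begin{equation}\label{count}
\iint_{\ell\le\ell'}W^{-L}\la\eta/N\ra^{-L}\la\nu\ra^{-2}\,dz_2\,dz_4\lesssim N^{n-1}\la x_1-x_3\ra^{-d}.
\end{equation}

Use $(x_2,x_4,\sigma,\eta)$ as the variables of integration. On the domain we have $|\eta|\le\ell'\le2|\eta'|+W$. If $|\eta'|\le1$, then $W^{-L}$ decays in all four variables as well as in $x_1-x_3$, and \eqref{count} follows.

If $|\eta'|>1$, then $\mu\lesssim W|\eta'|$, and \eqref{resonance} gives $\la\nu\ra^{-2}\lesssim W^4\la\Omega/|\eta'|\ra^{-2}$. Of the four variables, $\Omega$ depends only on $\eta$. By \eqref{Omega}, the derivative of $\Omega/|\eta'|$ in the direction of $\eta'$ is at least $\frac12$. Integrating first in this direction, and then in the $n-1$ orthogonal ones, we get
\[
\int\la\eta/N\ra^{-L}\la\Omega/|\eta'|\ra^{-2}\,d\eta\lesssim N^{n-1}.
\]
The integral of $W^{4-L}$ in $(x_2,x_4,\sigma)$ is $O(\la x_1-x_3\ra^{-d})$, and \eqref{count} follows again.
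\end{proof}

\section{Proof of Theorem \ref{thm:sep}}\label{sec:sep}

Let $N=|\zeta|$, and normalize $\|F\|_{L^2}=\|G\|_{L^2}=1$. Bernstein's inequality gives $\|T_F\|,\|T_G\|\lesssim N^{n/2}$. We may thus assume that $N$ is so large that
\[
\lambda:=N^{(1-\theta)/n}\le\veps N .
\]

\subsection{Reduction to crossing packets}
The operator $K_F=\Phi T_F\Phi^*$ on $L^2(\RR^{2n})$ has the kernel
\[
K_F(w,z)=\iint F\,\phi_z\overline{\phi_w}\,dx\,dt,
\]
and $T_G^*T_F=\Phi^*K_G^*K_F\Phi$. By \eqref{packet} and Plancherel's theorem,
\[
|K_F(w,z)|\lesssim\int_I\|F(t)\|_{L^2}\la d_t(w,z)\ra^{-L}\,dt,
\]
where
\[
d_t(w,z)=|x_w(t)-x_z(t)|+\dist\big(\xi_w(t)-\xi_z(t),B_\zeta\big).
\]
Write $z\to_Iw$ if $d_t(w,z)\le\lambda$ for some $t\in I$, and define $z\to_Jw$ in the same way. For fixed $t$, the integral of $\la d_t\ra^{-L}$ over $\{d_t>\lambda\}$, in either variable, is $O(N^n\lambda^{2n-L})$. By Schur's test, the part of $K_F$ on which $z\to_Iw$ fails has norm $O(N^{-n-1})$, and likewise for $K_G$ and $J$. Removing these parts changes $K_G^*K_F$ by $O(N^{-1})$. So it suffices to show that, for nonnegative $f,f_0\in L^2(\RR^{2n})$,
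\begin{equation}\label{chain}
\iiint_{z\to_Iw,\ z_0\to_Jw}f(z)\,|K_F(w,z)|\,|K_G(w,z_0)|\,f_0(z_0)\,dz\,dw\,dz_0\lesssim N^{-\theta}\|f\|_{L^2}\|f_0\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:brush}
For $z_0\in\RR^{2n}$, let $\mathcal H(z_0)=\{(w,z):z\to_Iw,\ z_0\to_Jw\}$. Then
\[
\iint_{\mathcal H(z_0)}|K_F(w,z)|^2\,dw\,dz\lesssim\lambda^nN^{-1}=N^{-\theta}.
\]
The same holds with the roles of $(F,I)$ and $(G,J)$ exchanged.
\end{lemma}

To deduce \eqref{chain}, apply the Cauchy-Schwarz inequality with each kernel grouped with the function at the \emph{opposite} end. The left side of \eqref{chain} is at most
\[
\Big(\iiint f_0(z_0)^2\,|K_F(w,z)|^2\Big)^{1/2}\Big(\iiint f(z)^2\,|K_G(w,z_0)|^2\Big)^{1/2},
\]
both integrals being taken over the same set as in \eqref{chain}. We apply the lemma for fixed $z_0$ in the first integral and for fixed $z$ in the second. This gives \eqref{chain}.

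\subsection{Proof of Lemma \ref{lem:brush}}
The hypotheses on $(F,I)$ and $(G,J)$ are symmetric, so we need only prove the first assertion. If $z\to_Iw$ or $z\to_Jw$, then $|w-z|\lesssim N$, and \eqref{straight} shows that at all times
\begin{equation}\label{cross}
\xi_w-\xi_z=\zeta+O(\veps N),\qquad\dot x_w-\dot x_z=\zeta+O(\veps N).
\end{equation}

Take a real cutoff $\chi(t)$ that equals $1$ on $I$ and is supported within distance $\frac12$ of $I$. Then $K_F(w,z)=\la F,\chi P_{2N}(\phi_w\overline{\phi_z})\ra$ in $L^2(\RR^{1+n})$. The inner product of the test functions indexed by $(z_1,z_2)$ and $(z_3,z_4)$ is $\int\chi^2\Gamma_{2N}\,dt$. By \eqref{bessel} and \eqref{four}, it suffices to show that for each $(z_1,z_2)\in\mathcal H(z_0)$,
\begin{equation}\label{gram}
\int_{\supp\chi}\iint_{\mathcal H(z_0)}W^{-2L}\la\nu\ra^{-L}\,dz_3\,dz_4\,dt\lesssim\lambda^nN^{-1}.
\end{equation}
We claim that on the domain of integration, $\eta'=\xi_3(t)-\xi_1(t)$ satisfies
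\begin{equation}\label{claim}
|\eta'|\lesssim\lambda+W+|\nu| .
\end{equation}
The reason is that conservation of energy makes $\eta'$ nearly orthogonal to $\zeta$, whereas crossing the trajectory of $z_0$ makes it nearly parallel to $\zeta$. Let the subscripts $\parallel$ and $\perp$ denote components relative to $\zeta$.

All four points $z_j$ lie within $O(N)$ of $z_0$, so $\mu\lesssim N$. Also $\eta=-\zeta+O(\veps N)$, by \eqref{cross}. Hence \eqref{Omega} and \eqref{resonance} give
\begin{equation}\label{par}
|\eta'_\parallel|\le C(|\nu|+W)+O(\veps|\eta'|).
\end{equation}

For $j=1,3$, choose $s_j\in J$ with $|x_j(s_j)-x_{z_0}(s_j)|\le\lambda$, and put $y=x_3(s_3)-x_1(s_3)$. Integrating \eqref{cross} for the pair $z_0\to_Jz_1$ between $s_1$ and $s_3$, we get
\[
y=(s_1-s_3)\big(\zeta+O(\veps N)\big)+O(\lambda),\qquad\text{and so}\qquad|y_\perp|\le C\lambda+O(\veps|y|).
\]
On the other hand, integrating \eqref{straight} for $z_3$ and $z_1$ between $t$ and $s_3$, we get
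\[
y=(s_3-t)\eta'+O(\veps|\eta'|)+O(W).
\]
The separation of $I$ and $J$ gives $\frac12\le|s_3-t|\le5$. Therefore
\begin{equation}\label{perp}
|\eta'_\perp|\le C(\lambda+W)+O(\veps|\eta'|).
\end{equation}
For small $\veps$, adding \eqref{par} and \eqref{perp} proves \eqref{claim}.

By \eqref{claim}, the integrand in \eqref{gram} is $O(W^{-L}\la\eta'/\lambda\ra^{-L})$. For fixed $t$, we integrate this in the variables $(x_3,x_4,\sigma,\eta')$ and obtain $O(\lambda^n\la x_1(t)-x_2(t)\ra^{-2})$. By \eqref{cross}, the component of $x_1-x_2$ along $\zeta$ increases at a rate of at least $N/2$, so the integral in $t$ is $O(\lambda^nN^{-1})$. This proves \eqref{gram} and the lemma. The proof of Theorem \ref{thm:sep} is complete, and with it those of Theorems \ref{thm:main} and \ref{thm:BS}.\qed

\begin{thebibliography}{99}

\bibitem{Blair26} Blair, M. D. \emph{Nonconcentration of eigenfunctions in microlocal Kakeya-Nikodym norms: a phase space approach}. arXiv:2607.28882.

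\bibitem{BS15a} Blair, M. D.; Sogge, C. D. \emph{On Kakeya-Nikodym averages, $L^p$-norms and lower bounds for nodal sets of eigenfunctions in higher dimensions}. J. Eur. Math. Soc. \textbf{17} (2015), 2513--2543.

\bibitem{BS15b} Blair, M. D.; Sogge, C. D. \emph{Refined and microlocal Kakeya-Nikodym bounds for eigenfunctions in two dimensions}. Anal. PDE \textbf{8} (2015), 747--764.

\bibitem{BS17} Blair, M. D.; Sogge, C. D. \emph{Refined and microlocal Kakeya-Nikodym bounds of eigenfunctions in higher dimensions}. Comm. Math. Phys. \textbf{356} (2017), 501--533; arXiv:1510.07724.

\bibitem{BS18} Blair, M. D.; Sogge, C. D. \emph{Concerning Toponogov's theorem and logarithmic improvement of estimates of eigenfunctions}. J. Differential Geom. \textbf{109} (2018), 189--221.

\bibitem{Bourgain} Bourgain, J. \emph{Geodesic restrictions and $L^p$-estimates for eigenfunctions of Riemannian surfaces}. Amer. Math. Soc. Transl. Ser. 2 \textbf{226} (2009), 27--35.

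\bibitem{Cordoba} C\'ordoba, A. \emph{A note on Bochner-Riesz operators}. Duke Math. J. \textbf{46} (1979), 505--511.

\bibitem{Fefferman} Fefferman, C. \emph{A note on spherical summation multipliers}. Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{GWX} Gao, C.; Wu, S.; Xi, Y. \emph{Sharp microlocal Kakeya-Nikodym estimates for eigenfunctions with applications}. arXiv:2509.01116.

\bibitem{JKV} Jao, C.; Killip, R.; Visan, M. \emph{Inverse Strichartz estimates for 1d Schr\"odinger operators with potentials of quadratic growth}. arXiv:1509.03592.

\bibitem{KT} Koch, H.; Tataru, D. \emph{Dispersive estimates for principally normal pseudodifferential operators}. Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{KTZ} Koch, H.; Tataru, D.; Zworski, M. \emph{Semiclassical $L^p$ estimates}. Ann. Henri Poincar\'e \textbf{8} (2007), 885--916.

\bibitem{Lee} Lee, S. \emph{Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces}. J. Funct. Anal. \textbf{241} (2006), 56--98.

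\bibitem{ST} Schippa, R.; Tataru, D. \emph{Wave packet decompositions and sharp bilinear estimates for rough Hamiltonian flows}. arXiv:2509.23551.

\bibitem{Sogge88} Sogge, C. D. \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}. J. Funct. Anal. \textbf{77} (1988), 123--138.

\bibitem{Sogge11} Sogge, C. D. \emph{Kakeya-Nikodym averages and $L^p$-norms of eigenfunctions}. Tohoku Math. J. \textbf{63} (2011), 519--538.

\bibitem{Tao01} Tao, T. \emph{Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates}. Math. Z. \textbf{238} (2001), 215--268.

\bibitem{Tao03} Tao, T. \emph{A sharp bilinear restriction estimate for paraboloids}. Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

\bibitem{TVV} Tao, T.; Vargas, A.; Vega, L. \emph{A bilinear approach to the restriction and Kakeya conjectures}. J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

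\bibitem{Tomas} Tomas, P. A. \emph{A restriction theorem for the Fourier transform}. Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{Wolff} Wolff, T. \emph{A sharp bilinear cone restriction estimate}. Ann. of Math. \textbf{153} (2001), 661--698.

\bibitem{Zworski} Zworski, M. \emph{Semiclassical Analysis}. Graduate Studies in Mathematics \textbf{138}, Amer. Math. Soc., Providence, RI, 2012.

\end{thebibliography}
\end{document}
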